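\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Wa}{W_{\mathrm{a}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Iw}{\mathrm{Iw}}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Existence of $F$-crystals with prescribed parahoric structure.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

In this article we determine, for every reductive group over a
non-archimedean local field, the parahoric subgroups for which the
converse of Mazur's inequality holds with the exact Hodge polygon.

Here is the question. Mazur showed that the Hodge polygon of a lattice
in an isocrystal lies below the Newton polygon, with the same end points
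(\cite{M}). Kottwitz and Rapoport showed that there is no other
constraint (\cite{KR}; see also \cite{FR}). Now let $G$ be a connected
reductive group over a non-archimedean local field $F$, let $L$ be the
completed maximal unramified extension of $F$, and $\sigma$ its
Frobenius. An isocrystal becomes a $\sigma$-conjugacy class $[b]$ of
$G(L)$. A Hodge polygon becomes a geometric conjugacy class $\{\mu\}$ of
cocharacters; it defines a Weyl orbit $\Lambda(\{\mu\})$ of translations
$t^\lambda$ in the Iwahori--Weyl group (\cite{R}). Mazur's condition
becomes $[b]\in B(G,\{\mu\})$ (\cite{K97}). For a parahoric subgroup $K$
of $G$, with corresponding subgroup $\widetilde K$ of $G(L)$, put
$$X_{\{\mu\}}(b)_K=\Big\{g\in G(L)/\widetilde K\ ;\ g^{-1}b\sigma(g)\in
\bigcup_{\lambda\in\Lambda(\{\mu\})}\widetilde Kt^\lambda\widetilde K\Big\}.$$
If this set is non-empty, then $[b]\in B(G,\{\mu\})$. We say that $K$ has
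the \emph{Mazur property} if the converse holds for all $\{\mu\}$ and all
$b$. The set $X_{\{\mu\}}(b)_K$ is the union of the maximal strata of the
Kottwitz--Rapoport set $X(\{\mu\},b)_K$, in which all relative positions
below some $t^\lambda$ for the Bruhat order are allowed.

Our starting point is the work of Wintenberger (\cite{W}), in which $F$
is $p$-adic, $G$ is quasi-split and $\{\mu\}$ is defined over $L$. For
$[b]\in B(G,\{\mu\})$, he proves that $X_{\{\mu\}}(b)_K\neq\emptyset$ for
\emph{some} $K$, depending on $b$ and $\{\mu\}$. His main theorem is that
$X(\{\mu\},b)_{\Iw}\neq\emptyset$ at Iwahori level, even when the Bruhat
order is replaced by the weak Bruhat order. Since then, the Mazur
property has been proved for hyperspecial subgroups by Gashi (\cite{Ga}),
and by He for $G$ quasi-split and $K$ remaining special over $L$
(th.~7.1 of \cite{He14}). He also proved the Kottwitz--Rapoport
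conjecture on $X(\{\mu\},b)_K$ without assuming $G$ quasi-split
(\cite{He16}). That proof uses straight elements, which in general lie
far below the $t^\lambda$; it says nothing about the maximal strata or
the weak order. For unramified $G$, Cornut finds points of the building
with prescribed displacement, without control of their type (\cite{Co}).

We make no assumption on $G$ or $\{\mu\}$. Let $\Sigma_F$ be the root
system defined at the end of this introduction; it is the relative root
system if $G$ splits over $L$. We prove (th.~\ref{main}) that \emph{$K$
has the Mazur property if and only if, on each irreducible component of
$\Sigma_F$, one of the following holds:}

- \emph{$K$ is special;}

- \emph{the type is $BC_r$, and the relative Weyl group of $K$ contains a
conjugate of the symmetric group $S_r$;}

- \emph{the type is $G_2$, $F_4$ or $E_6$, and the relative Weyl group of
$K$ has type $A_1\times A_1$, $A_2\times A_2$ or $A_5\times A_1$
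respectively.}

So every special parahoric subgroup of every reductive group has the
property. The Iwahori subgroup of the unramified $U_3$ also has it, while
the paramodular subgroup of $\mathrm{GSp}_4$ does not. For $G$
quasi-split and $b$ Hodge--Newton indecomposable, we show that every
maximal parahoric subgroup works (th.~\ref{maximal}). Finally, we extend
Wintenberger's theorem on the weak Bruhat order to all $G$ and $\{\mu\}$,
with a translation $t^\lambda$ that does not depend on $b$
(th.~\ref{weak}).

The proofs take place in the building and do not use filtered modules.
We start from an element that stabilises an apartment, and we bend its
axis at several walls. This keeps the Newton point and increases the
displacement of a suitable point (prop.~\ref{fold}). With simple roots as
walls, we reach certain special vertices attached to twisted Coxeter
elements (prop.~\ref{cox}). This step is modelled on Steinberg's
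cross-section (\cite{St}). It is close to the results of He--Nie--Yu and
Schremmer--Shimada--Yu on elements of finite or positive Coxeter type
(\cite{HNY}, \cite{SSY}). We then move from such a vertex along an edge
(prop.~\ref{edge}), by a variant of the reduction of Deligne and Lusztig
(\cite{DL}). Whether this is possible is read off from one orbit of the
Coxeter element on the roots. The obstruction (prop.~\ref{obstr}) comes
from Levi subgroups of type $A$. Its proof borrows the ideas of the
Hodge--Newton decomposition (\cite{K03}, \cite{GHN}) and of $P$-alcoves
(\cite{GHKR}). The view of the Newton point as a translation vector is
that of Cornut and Nicole (\cite{CN}).

Let $\B$ be the building of $G_{\mathrm{ad}}$ over $L$. Fix a maximal
$L$-split torus, defined over $F$ and containing a maximal $F$-split
torus. Let $T$ be its centraliser, $N$ its normaliser, $\A$ its apartment
and $V$ the vector space of $\A$, with an invariant scalar product. We
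write $\widetilde W$, $\Wa$, $W_0$ for the Iwahori--Weyl, affine and
finite Weyl groups. Signs are chosen so that $t^\lambda$ translates $\A$
by $\lambda$. Take a special point of $\A$ as origin. There is a reduced
root system $\Sigma$ such that the walls are the zeros of the affine
roots $\alpha+k$, with $\alpha\in\Sigma$ and $k\in\Z$. Its coroot and
coweight lattices are $Q^\vee$ and $P^\vee$. A bar denotes the linear
part of an affine map. The non-zero restrictions of the roots to
$V^\sigma$ form a root system $\Sigma_F$, whose Weyl group is the
relative Weyl group $W_F$. For $x\in\A^\sigma$, let $R_x\subset W_F$ be
the linear part of the stabiliser of $x$ in $\Wa^\sigma$. It is the
relative Weyl group of the parahoric subgroup defined by $x$, and $x$ is
\emph{special} if $R_x=W_F$.

\section{Newton points and displacements in the building.}

\subsection{Reminders (\cite{BT}, \cite{T79}, \cite{HR}).}\label{rem}

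Let $G(L)'$ be the kernel of the Kottwitz homomorphism. The stabiliser
$P_x$ of $x\in\B$ in $G(L)'$ is the parahoric subgroup of $x$. Its
pro-unipotent radical $P_x^+$ fixes a neighbourhood of $x$. An affine
root $a$ defines a subgroup $U_a$ of a root group. For $x\in\A$, we have
$U_a\subset P_x$ if $a(x)\geq0$, and $U_a\subset P_x^+$ if $a(x)>0$. The
reflection $s_a$ has a lift
\begin{equation}\label{sl2}
n=u\,u^+v\in N(L),\qquad u,v\in U_{-a},\quad u^+\in U_a .
\end{equation}
The walls of $\A^\sigma$ are the traces of those of $\A$, and
$\Wa^\sigma$ is the corresponding reflection group.

Choose a basis $\Delta$ of $\Sigma$. Let $\sigma_0$ be the element of
$W_0\overline\sigma$ that preserves $\Delta$. Write $\mu$ for the
dominant element of $\Lambda(\{\mu\})$ and for its image in $V$, and
$\mu^\diamond$ for its $\sigma_0$-average. Let $d(x,y)\in V$ be the
dominant vector distance on $\B$.

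We write $\phi=b\sigma$, so that $\sigma$-conjugacy becomes conjugacy.
Every class meets $N(L)\sigma$ (3 of \cite{He14}, 2.2 of \cite{He16}). It
follows that the Newton point of $\phi$, projected to $V$, is the limit
of $d(z,\phi^nz)/n$ for any $z\in\B$. A class is determined by this point
and by its Kottwitz invariant (4.13 of \cite{K97}).

For $\phi_0\in\widetilde W\sigma$, let $V_0$ be the fixed space of
$\overline\phi_0$, and $\pr$ the orthogonal projection onto $V_0$. The
\emph{Newton vector} $\nu=\pr(\phi_0z-z)$ does not depend on $z\in\A$.
The points $y$ with $\phi_0y=y+\nu$ form an affine space under $V_0$.
Thus $B(G,\{\mu\})$ is identified with the set $\N(\mu)$ of dominant
$\nu\leq\mu^\diamond$ that are Newton vectors of elements of
$\Wa t^\mu\sigma$.

\subsection{The sets $\N_x(\mu)$.}\label{Nx}

For $x\in\B$, let $\N_x(\mu)$ be the set of Newton points of the
$$\phi\in G(L)'t^\mu\sigma\quad\mbox{such that}\quad d(x,\phi x)=\mu .$$
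The triangle inequality for $d$ (\cite{KLM}) gives Mazur's inequality
$\N_x(\mu)\subset\N(\mu)$. Suppose $x\in\A^\sigma$ and $\widetilde K=P_x$.
As $P_x$ is transitive on the apartments containing $x$, these $\phi$ are
the elements of the sets $P_xt^\lambda P_x\sigma$, $\lambda\in W_0\mu$.
So $K$ has the Mazur property if and only if $\N_x(\mu)=\N(\mu)$ for all
$\mu$. We use the following facts freely.

a) $\N_x(\mu)$ depends only on the $G(L)'$-orbit of $x$. If
$x,y\in\A^\sigma$ and $x$ is in the closure of the facet of $y$, then
$\N_y(\mu)\subset\N_x(\mu)$.

b) $G(L)'$ is generated by the root groups and by the parahoric subgroup
of $T(L)$. By Lang's theorem for the latter, we may replace $G(L)'$ in
the definition by the group generated by the root groups. Hence
$\N_x(\mu)$ is the same for $G$ and $G_{\mathrm{ad}}$, and it is a
product over the $F$-simple factors.

c) Suppose that $\sigma$ permutes cyclically $f$ irreducible components,
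numbered so that $\sigma^j$ sends component $j$ to component $0$. Put
$\mu'=\sum\sigma_0^j\mu_j$. Taking component $0$ of $\phi^f$ identifies
$\N(\mu)$ with the set $\N(\mu')$ for $\sigma^f$ (Shapiro's lemma). Under
this identification $\N_x(\mu')\subset\N_x(\mu)$ for $x\in\A^\sigma$.
Indeed, for $k$ in the parahoric subgroup and $v$ in the Weyl group of
component $0$, the element $kt^{v\mu'}\sigma^f$ is component $0$ of
$(kt^\lambda\sigma)^f$, where
$\overline\sigma^j\lambda_j=v\sigma_0^j\mu_j$. In existence proofs we may
therefore assume $\Sigma$ irreducible.

\subsection{}\label{table}

For $\Sigma$ irreducible, we have the following list, according to the
action of $\sigma$ on the affine diagram (4 of \cite{T79}).
$$\begin{array}{llll}
\Sigma&\sigma&\Sigma_F&\\ \hline
\mbox{any}&\mbox{trivial}&\Sigma&\\
A_{f(r+1)-1}&\mbox{rotation of order }f&A_r&\\
A_{2r-1}\ (r\geq2)&\mbox{reflection fixing two nodes}&C_r&\\
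A_{2r+1}&\mbox{reflection fixing no node}&BC_r&\\
A_{2r}&\mbox{reflection}&BC_r&*\\
B_n\ (n\geq3)&\mbox{order }2&B_{n-1}&*\\
C_{2r},\ C_{2r+1}&\mbox{order }2&C_r,\ BC_r&*\\
D_n&\mbox{swap in one fork, in both forks}&B_{n-1},\ B_{n-2}&\\
D_{2r},\ D_{2r+1}&\mbox{order 2, exchanging the forks}&C_r,\ BC_r&\\
D_n&\mbox{order }4&BC_{\lfloor n/2\rfloor-1}&*\\
D_4,\ E_6&\mbox{order }3&G_2&\\
E_6,\ E_7&\mbox{order }2&F_4&
\end{array}$$
In the unstarred lines, the diagram automorphisms commuting with $\sigma$
are transitive on the special vertices of an alcove of $\A^\sigma$. In
the starred lines such an alcove has two special vertices.

\section{Existence of crystals: bending an axis.}

\begin{lemma}\label{fix}
Let $\phi_0$, $V_0$, $\pr$ be as in \ref{rem}. Let
$\beta_1,\ldots,\beta_k\in\Sigma$ be such that the $\pr(\beta_j^\vee)$
are linearly independent. Then the vectors fixed by
$s_{\beta_k}\cdots s_{\beta_1}\overline\phi_0$ are the vectors of $V_0$
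killed by all the $\beta_j$.
\end{lemma}

\emph{Proof.} Put $v_0=\overline\phi_0v$ and $v_j=s_{\beta_j}v_{j-1}$.
Then
$$v_k-v=(\overline\phi_0-1)v-\sum\langle\beta_j,v_{j-1}\rangle\beta_j^\vee .$$
If $v_k=v$, applying $\pr$ shows that all the
$\langle\beta_j,v_{j-1}\rangle$ vanish. So all the $v_j$ equal $v$, and
the lemma follows.

\begin{prop}\label{fold}
Let $\phi_0\in\Wa t^\mu\sigma$ have dominant Newton vector $\nu$. Let
$\beta_1,\ldots,\beta_k\in\Sigma$ satisfy $\langle\beta_j,\nu\rangle>0$.
Suppose that the $\pr(\beta_j^\vee)$ form a basis of $V_0$, and that
$$\pr(\mu)=\nu+\sum q_j\,\pr(\beta_j^\vee),\qquad q_j\geq0 .$$
Put $w=s_{\beta_k}\cdots s_{\beta_1}\phi_0$ and
$\theta=t^{-\mu}w\in\Wa\sigma$.

1) The element $\theta$ has a unique fixed point $x$ in $\A$. For some
lift $\dot w\in N(L)\sigma$ of $t^\mu\theta$, the set $\dot wP_x$
contains an element with Newton point $\nu$; in particular
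$\nu\in\N_x(\mu)$. If all $q_j>0$, this element can be taken in
$\dot wP_x^+$.

2) Let $\eta\in V$ satisfy $\langle\beta_j,\eta\rangle\in\Z$ for all $j$
and $(1-\overline\theta)\eta\in Q^\vee$. Then 1) also holds for
$t^\eta\theta t^{-\eta}$ and $x+\eta$.
\end{prop}

\emph{Proof.} Write $n_j=u_ju_j^+v_j$ as in (\ref{sl2}) for the affine
root $\beta_j$. Let $\dot\phi_0$ be a lift of $\phi_0$, and put
$$h_j=u_ju_j^+,\qquad\phi=h_k\cdots h_1\dot\phi_0,\qquad
\dot w=n_k\cdots n_1\dot\phi_0 .$$

Let us prove that $\phi$ has Newton point $\nu$. We may assume $k>0$.
Choose $1=t_0>t_1>\cdots>t_{k+1}=0$. As the $\beta_j$ restrict to a basis
of the dual of $V_0$, there is a $y\in\A$ with $\phi_0y=y+\nu$ and
$\beta_j(y+t_j\nu)=0$ for $1\leq j\leq k$. Then $u_j$ fixes $y+t\nu$ for
$t\leq t_j$, and $u_j^+$ fixes it for $t\geq t_j$. Define
$$p(t)=h_k\cdots h_{j+1}(y+t\nu)\quad\mbox{for }t_{j+1}\leq t\leq t_j,\
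0\leq j\leq k .$$
For $1\leq j\leq k$, we have $p(t)=h_k\cdots h_{j+1}u_j(y+t\nu)$ on the
whole interval $[t_{j+1},t_{j-1}]$. For $0\leq t\leq t_k$, we have
$\phi p(t)=h_k\cdots h_1(y+(1+t)\nu)$. So the rule $p(t+1)=\phi p(t)$
extends $p$ to a local geodesic defined on $\R$. Since $\B$ is CAT(0), it
is a geodesic. Hence $d(y,\phi^ny)=n\nu$ for all $n\geq0$, and $\phi$ has
Newton point $\nu$.

By lemma \ref{fix}, $\overline w$ fixes no non-zero vector. So there is a
unique $x\in\A$ with $wx=x+\mu$. Put $g_j=n_{j-1}\cdots n_1\dot\phi_0$
and $z_j=g_jx$. We have
$$x+\mu=\phi_0x-\sum\beta_j(z_j)\,\beta_j^\vee ,$$
and applying $\pr$ gives $-\beta_j(z_j)=q_j$. Therefore $v_j\in P_{z_j}$,
and $v_j\in P_{z_j}^+$ if $q_j>0$. As $h_j=n_jv_j^{-1}$, we have
$$\phi=\dot w\,(g_k^{-1}v_k^{-1}g_k)\cdots(g_1^{-1}v_1^{-1}g_1),$$
which proves 1).

In 2), the coset $\eta+Q^\vee$ is stable under $\overline\theta$ and the
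$s_{\beta_j}$, hence under $\overline\phi_0$. So
$t^\eta\phi_0t^{-\eta}\in\Wa t^\mu\sigma$. We repeat the argument with
this element and the affine roots $\beta_j-\langle\beta_j,\eta\rangle$.
This proves the proposition.

\section{Coxeter vertices.}

\subsection{Twisted Coxeter elements (compare 7 of \cite{Sp}).}

Let $\alpha_1,\ldots,\alpha_e$ represent the $\sigma_0$-orbits in
$\Delta$, and put $c=s_{\alpha_1}\cdots s_{\alpha_e}\sigma_0$. Let
$\omega_i$ (resp.\ $\omega_i^\vee$) be the sum of the fundamental weights
(resp.\ coweights) over the orbit of $\alpha_i$. The computation of lemma
\ref{fix} shows that, if we delete from $c$ the reflections with indices
in a set $I$, the resulting element has fixed space spanned by the
$\omega_i^\vee$, $i\in I$. In particular $1-c$ is invertible. The
positive roots made negative by $c^{-1}$ are the
$\gamma_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$, and
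\begin{equation}\label{om}
(1-c)\omega_i=\gamma_i,\qquad(1-c)\omega_i^\vee=\gamma_i^\vee .
\end{equation}

\begin{lemma}\label{orbit}
Each $c$-orbit in $\Sigma$ contains exactly one $\gamma_i$. Its positive
roots are $\gamma_i,c\gamma_i,\ldots,c^{p-1}\gamma_i$ for some $p$. Their
sum is $\omega_i-w_0\omega_i$, where $w_0$ is the longest element of
$W_0$. Moreover $Q^\vee\subset(1-c)P^\vee$.
\end{lemma}

\emph{Proof.} An orbit has sum zero, so it contains roots of both signs,
and hence some $\gamma_i$. If $\gamma_j=c^k\gamma_i$, then
$\omega_j=c^k\omega_i\in W_0\omega_i$ by (\ref{om}), so $j=i$. The
positive roots of the orbit are therefore consecutive, with sum
$\omega_i-c^p\omega_i$. The root $-c^p\gamma_i$ is one of the $\gamma_j$,
so $c^p\omega_i=-\omega_j$ is antidominant and equals $w_0\omega_i$.
Finally, $(1-c)P^\vee$ is $c$-stable and contains the $\gamma_i^\vee$, so
it contains all the coroots.

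\subsection{Adapted bases.}

Let $r=\dim V^\sigma$. We say that $\Delta$, with the ordered
representatives $\alpha_i$, is \emph{adapted} if
$$\overline\sigma=s_{\alpha_{r+1}}\cdots s_{\alpha_e}\sigma_0 .$$
Then $\omega_1^\vee,\ldots,\omega_r^\vee$ span $V^\sigma$, and
$\alpha_1,\ldots,\alpha_r$ restrict to a basis of $\Sigma_F$.

\begin{lemma}
There exists an adapted basis.
\end{lemma}

\emph{Proof.} Let $\Sigma_0$ be the set of roots vanishing on $V^\sigma$.
Order the other roots by their sign on a generic vector of $V^\sigma$. In
each $\sigma$-orbit of components of $\Sigma_0$ choose one component, and
let $f$ be the length of the orbit. On this component, $\sigma^f$
preserves an alcove and fixes no non-zero vector, so it permutes the
vertices of the alcove transitively. Hence the component has type $A$,
and $\sigma^f$ generates the rotations of its affine diagram. The linear
part of $\sigma^f$ is then a cycle of maximal length, that is, a Coxeter
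element for some basis of the component. Transport this basis by
$\overline\sigma,\ldots,\overline\sigma^{f-1}$. We obtain a positive
system of $\Sigma$ preserved by $c_0^{-1}\overline\sigma$, where $c_0$ is
the product of these Coxeter elements. This proves the lemma.

A \emph{Coxeter vertex} is a point $x\in\A^\sigma$ at which
$\alpha_1,\ldots,\alpha_r$ take integer values, for some adapted basis.
Such points exist and are special. They are permuted by the automorphisms
of the system of walls that commute with $\sigma$. When working with $x$
we use its adapted basis. We denote by $\theta_x$ the product of the
reflections in the walls through $x$ with directions
$\alpha_1,\ldots,\alpha_r$, multiplied on the right by $\sigma$. It fixes
$x$ and has linear part $c$.

An index $i$ is a \emph{break} of $\nu\in\N(\mu)$ if
$\langle\alpha_i,\nu\rangle>0$. One says that $\nu$ is (Hodge--Newton)
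\emph{indecomposable} if $\langle\omega_i,\mu-\nu\rangle>0$ at every
break.

\begin{prop}\label{cox}
Let $x$ be a Coxeter vertex and $\nu\in\N(\mu)$. For some lift $\dot w$
of $t^\mu\theta_x$, the set $\dot wP_x=t^\mu P_x\sigma$ contains an
element with Newton point $\nu$. If $\nu$ is indecomposable, so does
$\dot wP_x^+$.
\end{prop}

\emph{Proof.} Let $\phi_0\in\Wa t^\mu\sigma$ have Newton vector $\nu$.
Its linear part lies in $W_\nu\sigma_0$, where $W_\nu$ is the stabiliser
of $\nu$ in $W_0$. Multiply $\phi_0$ by an element of $W_\nu$, so that
its linear part becomes $c$ with the reflections at the breaks deleted.
Now $V_0$ is spanned by the $\omega_i^\vee$ for the breaks $i$, and the
Newton vector is still $\nu$.

Moving the deleted reflections to the left gives
$c=s_{\beta_k}\cdots s_{\beta_1}\overline\phi_0$, with one root
$\beta_j\in W_\nu\alpha_i$ for each break $i$. We have
$\langle\beta_j,\nu\rangle>0$ and $\pr(\beta_j^\vee)=\pr(\alpha_i^\vee)$.
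So proposition \ref{fold} applies, with
$q_j=\langle\omega_i,\mu-\nu\rangle\geq0$. It gives an element
$\theta\in\Wa\sigma$ with linear part $c$. Thus $\theta_x=t^\zeta\theta$
with $\zeta\in Q^\vee$. By lemma \ref{orbit}, $\zeta=(1-c)\eta$ with
$\eta\in P^\vee$. Then $\theta_x=t^\eta\theta t^{-\eta}$, and we conclude
by part 2) of proposition \ref{fold}.

\section{Good points.}

\subsection{Definition.}

A point $y\in\A^\sigma$ is \emph{good for $\mu$} if $\N_y(\mu)$ contains
every indecomposable element of $\N(\mu)$. Coxeter vertices are good. If
$\mu=0$ in $V$, every point is good.

In \ref{ed} and \ref{two}, $\Sigma$ is irreducible. Let $x$ be a Coxeter
vertex. For $i\leq r$, let $E_i$ be the closed edge of $\A^\sigma$ that
leaves $x$ in the direction $\omega_i^\vee$. Every vertex of $\A^\sigma$
is $\Wa^\sigma$-conjugate to $x$ or to the other end of some $E_i$.

\subsection{Moving along an edge.}\label{ed}

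\begin{prop}\label{edge}
Let $i\leq r$. Suppose that at least two roots of the $c$-orbit of
$\gamma_i$ are strictly positive on $\mu$. Then every point of $E_i$ is
good for $\mu$.
\end{prop}

\emph{Proof.} By lemma \ref{orbit} and the dominance of $\mu$, there are
a root $\gamma=-c^{k-1}\gamma_i$ and an integer $l\geq1$ such that
$$\langle\gamma,\mu\rangle<0,\qquad
\langle c^j\gamma,\mu\rangle=0\ \ (0<j<l),\qquad
\langle c^l\gamma,\mu\rangle<0 .$$
The roots that are integral at $x$ form a $c$-stable set containing
$\gamma_i$. So there is an affine root $a$ with direction $\gamma$ that
vanishes at $x$. Put $\xi=c^k\omega_i^\vee$. The element $s_{\gamma_i}c$
is $c$ with $s_{\alpha_i}$ deleted, so it fixes $\omega_i^\vee$. Hence
$cs_\gamma$ fixes $\xi$. By (\ref{om}),
$\langle\gamma,\xi\rangle=-\langle\gamma_i,\omega_i^\vee-\gamma_i^\vee\rangle=1$.

Let $\nu$ be indecomposable, let $w=t^\mu\theta_x$, and let $\dot w$ be
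as in proposition \ref{cox}. The affine roots $w^ja$ vanish at $x$ for
$0\leq j<l$. We also have $(w^la)(x)>0$ and $a(wx)<0$. With $n=uu^+v$ as
in (\ref{sl2}), put
$$\psi=\dot wn^{-1}u^+=u_1\dot wv^{-1},\qquad
u_1=(\dot wn^{-1})u^{-1}(\dot wn^{-1})^{-1}\in U_{wa}.$$

For $\phi\in G(L)\sigma$, let $C(\phi)$ be the set of $P_x$-conjugates of
elements of $\phi P_x^+$. It depends only on $P_x^+\phi P_x^+$, and it
does not change when $\phi$ is conjugated by $P_x$. Let us prove that
$C(\psi)=C(\dot w)$. We have $v\in P_x\cap P_{wx}^+$ and $u_1\in P_{wx}$.
Hence
$$v^{-1}\psi v=u_1(u_1^{-1}v^{-1}u_1)\dot w\in u_1P_{wx}^+\dot w
=u_1\dot wP_x^+,$$
and $C(\psi)=C(u_1\dot w)$. Put
$u_{j+1}=\dot wu_j\dot w^{-1}\in U_{w^{j+1}a}$. For $j<l$, the element
$u_j\in P_x$ conjugates $u_j\dot w$ to $\dot wu_j=u_{j+1}\dot w$. Finally
$u_l\in P_x^+$. So $C(\psi)=C(u_l\dot w)=C(\dot w)$.

By proposition \ref{cox}, some $\phi\in\psi P_x^+$ therefore has Newton
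point $\nu$. For small $t>0$, the point $y=x+t\xi$ is fixed by $P_x^+$,
by $u^+$ and by $\theta_xs_a$. So $\phi y=y+\mu$, and $\nu\in\N_y(\mu)$.
Since $\sigma$ fixes $E_i$, the element $\theta_x^k\sigma^{-k}\in\Wa$
sends $x+t\omega_i^\vee$ to $y$. The proposition follows from a) of
\ref{Nx}.

\begin{lemma}\label{exc}
Let $\mu\neq0$ and $i\leq r$, and suppose that the hypothesis of
proposition \ref{edge} fails. Then $\sigma_0\alpha_i=\alpha_i$, and one
of the following holds:

(A) $\alpha_i$ has coefficient $1$ in the highest root of $\Sigma$, and
so its restriction has coefficient $1$ in that of $\Sigma_F$;

(B) $\sigma$ is trivial on $\A$, and $(\Sigma,\alpha_i)$ is
$(B_n,\eps_n)$ or $(C_n,\eps_1-\eps_2)$.

Moreover, if $\Sigma$ is $B_n$ or $C_n$ and $\alpha_i$ is proportional to
$\eps_n$, then $\mu$ is a multiple of $\eps_1$.
\end{lemma}

\emph{Proof.} Let $\delta$ be the dominant root of the same length as
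$\alpha_i$. By lemma \ref{orbit},
$$\langle\delta,\mu\rangle\geq\langle\omega_i-w_0\omega_i,\mu\rangle\geq
\langle\omega_i-s_\delta\omega_i,\mu\rangle
=\langle\omega_i,\delta^\vee\rangle\langle\delta,\mu\rangle .$$
As $\langle\delta,\mu\rangle>0$, we get
$\langle\omega_i,\delta^\vee\rangle=1$. As $\delta^\vee$ has full
support, $\sigma_0\alpha_i=\alpha_i$. If $\delta$ is the highest root, we
have (A). Otherwise $\delta^\vee$ is the highest coroot, so $\alpha_i$ is
short and $\omega_i$ is minuscule. This leaves the two pairs of (B). In
the non-split forms these two roots vanish on $V^\sigma$, so $\sigma$ is
trivial. In the last assertion, the first inequality above reads
$\mu_1\geq\mu_1+\cdots+\mu_n$. This proves the lemma.

\subsection{Two remaining vertices.}\label{two}

\begin{prop}\label{twov}
Let $n\geq2$ and $\mu=m\eps_1$. Then $\N_y(\mu)=\N(\mu)$ in the following
cases:

1) $\Sigma=C_n$, $\sigma$ is non-trivial, and
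$y\in(\frac14+\frac12\Z)^n$;

2) $\Sigma=B_n$, $\sigma$ is trivial, and $y\in(\frac12+\Z)^n$.
\end{prop}

\emph{Proof.} In each case the points $y$ form one $\Wa$-orbit. The
elements of $\Wa\sigma$ are the signed permutations followed by a
translation. The translation lies in $(\frac12+\Z)^n$ in case 1); it is
integral with even sum in case 2). Let
$\nu=(\nu_1\geq\cdots\geq\nu_n\geq0)$ be in $\N(\mu)$, so that
$\sum\nu_i\leq m$.

If $\nu=0$, we use $t^\mu\theta$, where $\theta\in\Wa\sigma$ fixes $y$
and $\overline\theta$ is $-1$ in case 1), and consists of two negative
cycles in case 2). Assume from now on that $\nu\neq0$.

We first make a computation common to both cases. Let $k$ be such that
$\nu_i=0$ for $i>k$. Cut $\{1,\ldots,k\}$ into the successive blocks
$I_1,\ldots,I_p$ on which $\nu$ is constant. Suppose that
$\phi_0\in\Wa t^\mu\sigma$ has Newton vector $\nu$, and that
$\overline\phi_0$ permutes each block cyclically and is $-1$ on the last
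$n-k$ coordinates. Choose $i_j\in I_j$, and put
$\beta_j=\eps_{i_j}-\eps_{i_{j+1}}$ for $j<p$. Then
$s_{\beta_{p-1}}\cdots s_{\beta_1}\overline\phi_0$ is a $k$-cycle on the
first $k$ coordinates; let $l$ be the image of $1$. We have two choices
for $\beta_p$:

- the positive root proportional to $\eps_1$, which turns the $k$-cycle
into a negative $k$-cycle;

- if $k\geq2$, the root $\eps_1+\eps_l$, which turns it into negative
cycles of lengths $1$ and $k-1$.

In both cases $\langle\beta_j,\nu\rangle>0$ for all $j$. The vectors
$f_j=\pr(\eps_{i_j})$ form a basis of $V_0$. We have $\pr(\mu)=mf_1$, and
$\nu=\sum N_jf_j$ with $N_j=\sum_{i\in I_j}\nu_i$. Also
$\pr(\beta_j^\vee)=f_j-f_{j+1}$ for $j<p$, and
$\pr(\beta_p^\vee)=\sum b_jf_j$ with $b_j\geq0$ not all zero. So
$$q_p=\frac{m-\sum N_j}{\sum b_j}\geq0,\qquad
q_j=\sum_{j'>j}(N_{j'}+q_pb_{j'})\geq0\quad(j<p),$$
and proposition \ref{fold} applies. It remains to locate the fixed point
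of $\theta$.

In case 1), let $k$ be the number of non-zero $\nu_i$. We obtain $\phi_0$
by multiplying by an element of $W_\nu$, as in proposition \ref{cox}.
Make the first choice if $k$ is odd, and the second if $k$ is even. All
the cycles of $\overline\theta$ are then negative of odd length. Going
round a cycle, we see that each coordinate $z$ of the fixed point
satisfies $z\equiv\frac12-z$ modulo $\Z$, as required.

In case 2), the $N_j$ are integers. If $\theta\in\Wa$ and
$\overline\theta$ consists of two negative cycles, the fixed point of
$\theta$ lies in $\Z^n$ or in $(\frac12+\Z)^n$, because the translation
has even sum.

Suppose that $m-\sum\nu_i$ is even. Take $k=n$, give $\phi_0$ an integral
translation with sum $N_j$ on $I_j$, and make the second choice. If the
fixed point is in $\Z^n$, apply part 2) of proposition \ref{fold} with
$\eta=(\frac12,\ldots,\frac12)$. This is allowed because all the
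$\beta_j$ are long and $\overline\theta\in W(D_n)$.

Suppose that $m-\sum\nu_i$ is odd. Then $\nu_n=0$: otherwise an element
of $\Wa t^\mu$ with Newton vector $\nu$ would have a permutation as
linear part, and we would have $\sum\nu_i\equiv m$ modulo $2$. Take
$k=n-1$. Define $\phi_0$ as before on the first $n-1$ coordinates, and by
$z\mapsto1-z$ on the last one. Make the first choice. The fixed point has
last coordinate $\frac12$, so it lies in $(\frac12+\Z)^n$. This proves
the proposition.

\subsection{Existence of good points.}\label{exgood}

We shall use the following remark. Let $y$ be in the closure of an alcove
of $\A^\sigma$. The reflections in the walls of this alcove that contain
$y$ form a proper subdiagram $D_y$ of the Coxeter diagram of
$\Wa^\sigma$, and $R_y$ is the Coxeter group of $D_y$. A parabolic
subgroup of $W_F$ is the pointwise stabiliser of a subspace. If it is
contained in $R_y$, it is therefore parabolic in $R_y$, and so it is
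conjugate to the group generated by a subdiagram of $D_y$.

\begin{prop}\label{good}
A point $y\in\A^\sigma$ is good for every $\mu$ in each of the following
cases:

1) $\Sigma_F$ has type $BC_r$, and $R_y$ contains a conjugate of $S_r$;

2) $y$ is special;

3) $G$ is quasi-split, and $y$ is a vertex.
\end{prop}

\emph{Proof.} We may assume $\Sigma$ irreducible and $\mu\neq0$.

1) Let $x$ be a Coxeter vertex, numbered so that $\alpha_r$ restricts to
the multipliable simple root. Let $s_0,\ldots,s_r$ be the reflections in
the walls of the dominant alcove of $\A^\sigma$ at $x$, with $s_0x\neq x$.
We may assume that $y$ is in the closure of this alcove. By the remark,
$y$ is fixed by $r-1$ of the $s_j$ whose linear parts generate a
conjugate of $S_r$.

In all the cases of type $BC_r$ in \ref{table} but one, $\overline s_0$
is a sign change, so these reflections are $s_1,\ldots,s_{r-1}$. The
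exception is $D_{2r+1}$ with $\sigma$ of order $2$, where they may also
be $s_0,s_2,\ldots,s_{r-1}$. There, an automorphism commuting with
$\sigma$ exchanges $s_0$ and $s_1$, and we replace $x$ by its image. So
we may assume $y\in E_r$. The highest root of $BC_r$ has all its
coefficients equal to $2$. By lemma \ref{exc}, proposition \ref{edge}
applies.

2) In the unstarred lines of \ref{table}, $y$ is a Coxeter vertex. By 1),
only the non-split forms of $B_n$ ($n\geq3$) and $C_{2r}$ remain.

For $B_n$, in adapted coordinates, $\A^\sigma$ is the hyperplane
$z_n=\frac12$ and $x=(\frac12,\ldots,\frac12)$. The other special vertex
is $(1,\ldots,1,\frac12)$. It is the end of the edge attached to
$\eps_{n-1}-\eps_n$, a root which is in neither case of lemma \ref{exc}.

For $C_{2r}$, we have $x\in(\frac12\Z)^{2r}$. The other special vertex is
$x+(\frac14,\ldots,\frac14)$, the end of the edge attached to the long
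simple root. Proposition \ref{edge} applies unless $\mu$ is a multiple of
$\eps_1$, and then proposition \ref{twov} applies.

3) We may assume that $y$ is the other end of an edge $E_i$, and that we
are in one of the cases of lemma \ref{exc}. As $G$ is quasi-split, $r=e$
and all the roots are integral at $x$. In case (A), $y=x+\omega_i^\vee$
is special. For $(B_n,\eps_n)$ we use proposition \ref{twov}; this
includes $(C_2,\eps_1-\eps_2)$. For $(C_n,\eps_1-\eps_2)$ with $n\geq3$,
we start from the other special vertex of the alcove. From there, $y$ is
the end of the edge attached to $\eps_{n-1}-\eps_n$, and proposition
\ref{edge} applies. This completes the proof.

\section{Levi subgroups.}

Here $\Sigma$ is arbitrary, and we fix an adapted basis. A subset $J$ of
$\{1,\ldots,r\}$ defines a parabolic subgroup $W_J$ of $W_F$ and a Levi
$F$-subgroup $M=M_J$. The simple roots of $M$ are the $\sigma_0$-orbits
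of the $\alpha_i$ with $i\in J$ or $i>r$. A superscript $M$ denotes an
object attached to $M$. We put $\B^M=M(L)\A\subset\B$, with its vector
distance $d^M$. A Coxeter vertex for our basis is one for $M$ too.

\subsection{Reduction to the indecomposable case.}

\begin{lemma}\label{levi}
Let $\nu\in\N(\mu)$. There is a $J$ such that $\nu\in\N_y(\mu)$ for every
$y\in\A^\sigma$ that is good for $\mu$ in $M_J$.
\end{lemma}

\emph{Proof.} Let $I$ be the set of breaks $i$ with
$\langle\omega_i,\mu-\nu\rangle=0$, and let $\phi_0\in\Wa t^\mu\sigma$
have Newton vector $\nu$.

Let us prove that every $i\in I$ is at most $r$. The element
$t^{-\mu}\phi_0\in\Wa\sigma$ preserves the function $\omega_i$ on $\A$.
Multiply it by an element of the stabiliser of $\omega_i$ in $W_0$, so
that its linear part has fixed space $\R\omega_i^\vee$. It then fixes
pointwise a line with direction $\omega_i^\vee$. After conjugation by
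$\Wa$, a segment of this line lies in a closed $\sigma$-stable alcove.
This alcove is a fundamental domain for $\Wa$, so $\sigma$ fixes the
segment. Thus $\omega_i^\vee$ is $W_0$-conjugate to a vector of
$V^\sigma$, which we can make dominant using $W_F$. Hence
$\omega_i^\vee\in V^\sigma$, and $i\leq r$.

Let $J=\{1,\ldots,r\}\setminus I$ and $M=M_J$. Write
$\phi_0=t^\zeta vt^\mu\sigma$, with $\zeta\in Q^\vee$ and $v\in W_0^M$.
For $i\in I$ we have $\langle\omega_i,\zeta\rangle=0$. So $\zeta$ lies in
$$Q^{\vee,M}+(1-\sigma_0)Q^\vee=Q^{\vee,M}+(1-\overline\phi_0)Q^\vee .$$
After conjugation by a translation, $\phi_0\in\Wa^Mt^\mu\sigma$. So $\nu$
defines an element of $\N^M(\mu)$, which is indecomposable by the choice
of $J$. If $y$ is good in $M$, we obtain $\phi\in M(L)'t^\mu\sigma$ with
Newton point $\nu$ and $d^M(y,\phi y)=\mu$. (The components central in
$M$ are correct for every element of this coset.) This proves the lemma.

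\subsection{The obstruction.}

We say that $J$ is \emph{of type $A$} if the root system $\Sigma_F^M$ is
reduced and all its components have type $A$.

\begin{prop}\label{obstr}
Let $x\in\A^\sigma$ satisfy $\N_x(\mu)=\N(\mu)$ for all $\{\mu\}$. If $J$
is of type $A$, then $R_x$ contains a conjugate of $W_J$.
\end{prop}

\emph{Proof.} Let $M=M_J$. In each isotropic $F$-simple factor of
$M_{\mathrm{ad}}$, choose one component of $\Sigma^M$. By \ref{table},
either it has type $A$ and the Frobenius acts by a rotation, or it is the
non-split $C_2$. Choose a dominant $\mu$ whose projection to each chosen
component is a positive multiple of $\eps_1$, and whose projection to the
other components of $\Sigma^M$ is zero. Multiplying $\mu$ by an integer,
we may assume that it comes from a cocharacter defined over $L$.

Let $\phi_0\in M(L)'t^\mu\sigma$ lift an element whose linear part is a
twisted Coxeter element of $M$. It has a fixed point in the building of
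$M_{\mathrm{ad}}$. Its Newton vector is the $W_0^M$-average of
$\mu^\diamond$, which is dominant and lies in $\N(\mu)$. By hypothesis,
there is a $g\in G(L)$ such that $g^{-1}\phi_0g\in G(L)'t^\mu\sigma$ and
$d(z,\phi_0z)=\mu$, where $z=gx$. The Kottwitz invariant of $g$ is then
fixed by $\sigma$. So $z\in G(L)'\tau x$ for some
$\tau\in\widetilde W^\sigma$.

Let us first move $z$ into $\B^M$. Let $U$ be the unipotent radical of
the standard parabolic subgroup with Levi factor $M$. Every point of $\B$
is $uz'$, with $u\in U(L)$ and a unique $z'\in\B^M$. Let $\omega$ be the
sum of the $\omega_i$ for $i\leq r$, $i\notin J$. It extends from $\A$ to
a function on $\B$ invariant under $U(L)M(L)'$, and
$\omega(\phi_0z)-\omega(z)=\langle\omega,\mu\rangle$.

Cut the segment $[z,\phi_0z]$ into finitely many pieces, each in a
$U(L)$-translate of an apartment of $\B^M$. On each piece, $\omega$ has
slope $\langle\omega,v\mu\rangle\leq\langle\omega,\mu\rangle$ for some
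$v\in W_0$. Equality must hold throughout, so the direction of each piece
lies in $W_0^M\mu$. The roots of $U$ are $\geq0$ on these directions. The
stabiliser in $U(L)$ of a point of an apartment of $\B^M$ is generated by
affine root groups. Hence an element of $U(L)$ that fixes the starting
point of a piece fixes the whole piece. By induction on the pieces, the
segment lies in a single translate $u\B^M$. The point $z_1=u^{-1}z$ then
lies in $\B^M$. By uniqueness $u^{-1}\phi_0z=\phi_0z_1$, and so
$d^M(z_1,\phi_0z_1)=\mu$.

Conjugating by $M(L)'$, we replace $(z_1,\phi_0)$ by $(y,\phi)$, with $y$
in the closure of a $\sigma$-stable alcove of $\A$ for $M$. The point
$\phi y$ lies in both $M(L)'t^\mu y$ and $M(L)'t^\mu\sigma y$. Hence
$\sigma y=y$. So $\phi\in Pt^\lambda P\sigma$, where $P=P_y^M$ and
$\lambda\in W_0^M\mu$. The points $y$ and $\tau x$ of $\A^\sigma$ are
conjugate under $\Wa$, hence under $\Wa^\sigma$. So $R_y$ is conjugate to
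$R_x$ in $W_F$. In type $A$ all vertices are special. It is therefore
enough to prove that $y$ projects to a vertex of the relative apartment
in each isotropic factor of $M_{\mathrm{ad}}$.

Suppose that this fails in some factor. Let $E\neq0$ be the space of
$\sigma$-fixed vectors of this factor that are killed by the roots of $M$
integral at $y$. It is identified with its projection to the chosen
component. We claim that some $\xi\in E$ satisfies
$$(\lambda,\xi)>0,\qquad\langle\alpha,\lambda\rangle\geq0\
\mbox{ for all }\alpha\in\Sigma^M\mbox{ with }\langle\alpha,\xi\rangle>0 .$$
In type $A$, $\lambda$ projects to a positive multiple of some $\eps_j$,
and $E$ consists of the vectors constant on the blocks of a partition. We
take the characteristic vector of the block containing $j$. In type
$C_2$, $\lambda$ projects to a multiple of $\eps_1$ or $\eps_2$, and
$E=\R(\eps_1+\eps_2)$. We take $\xi=\pm(\eps_1+\eps_2)$.

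Let $H$ be the centraliser of $\xi$ in $M$. It contains every root of $M$
integral at $y$. So we have an Iwahori factorisation $P=P_1P_HP_2$, where
$P_H\subset H(L)'$, and $P_1$, $P_2$ lie in the two opposite unipotent
radicals defined by $\xi$. The $h\in H(L)$ with $hP_1h^{-1}\subset P_1$
and $h^{-1}P_2h\subset P_2$ form a $\sigma$-stable monoid containing
$P_H$. By the claim, it contains $t^\lambda$ if the two radicals are
suitably numbered. For $h,h'$ in this monoid,
$hPh'\subset PhP_Hh'P$. Therefore
$$\phi^n\in Ph_nP\sigma^n,\qquad
h_n\in H(L)'\,t^{\lambda+\sigma\lambda+\cdots+\sigma^{n-1}\lambda}.$$
In the building of $M_{\mathrm{ad}}$, the distance from $y$ to $\phi^ny$
is thus at least $n(\lambda,\xi)/\|\xi\|$. This is impossible, because
$\phi$ has a fixed point there. The proposition is proved.

\section{Conclusions.}

Let $G$ be any connected reductive group over $F$. Let $K$ be a parahoric
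subgroup, defined by a point $y\in\A^\sigma$.

\begin{theo}\label{main}
The following conditions are equivalent.

(i) For every $\{\mu\}$ and every $[b]\in B(G,\{\mu\})$, the set
$X_{\{\mu\}}(b)_K$ is non-empty.

(ii) $R_y$ contains a conjugate of $W_J$ for every $J$ of type $A$.

(iii) On each irreducible component of $\Sigma_F$, either $y$ is special;
or the type is $BC_r$ and $R_y$ contains a conjugate of $S_r$; or the
types of $(\Sigma_F,R_y)$ are $(G_2,A_1\times A_1)$,
$(F_4,A_2\times A_2)$ or $(E_6,A_5\times A_1)$.
\end{theo}

\subsection{Proof of the theorem.}

That (i) implies (ii) is proposition \ref{obstr}. For the rest, we may
assume $\Sigma$ irreducible. We number the affine Coxeter diagram of type
$F_4$ as a chain $0,1,2,3,4$, with the double bond between $2$ and $3$.
In type $E_6$, the diagram is the chain $1,3,4,5,6$ together with the
branch $4,2,0$.

Let us prove that (ii) implies (iii). For $A_r$ and $BC_r$ this is
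immediate. For $B_r$ and $C_r$, the group $R_y$ contains a conjugate of
$S_r$ and a sign change, so it is $W_F$. For $D_r$, it contains a
conjugate of $S_r$ and the reflections in two roots $\eps_i\pm\eps_j$, so
it is $W_F$. For the other types we use the diagram $D_y$ of
\ref{exgood}, and we assume that $y$ is not special.

- $G_2$. The diagram $D_y$ contains a node of each of the two conjugacy
classes, so it is $A_1\times A_1$.

- $F_4$. It contains an $A_2$ of each class, that is, $\{3,4\}$ and one
of $\{0,1\}$, $\{1,2\}$. So it is $\{0,1,3,4\}$.

- $E_6$. It contains both $A_5$ and $A_2\times A_2\times A_1$, so it has
six nodes and is $A_5\times A_1$.

- $E_7$. It contains $A_6$, so it is contained in $A_7$. But $A_7$ has no
subdiagram $A_3\times A_2\times A_1$. This case does not occur.

- $E_8$. It contains $A_7$, so it is contained in $A_8$, $D_8$ or
$A_7\times A_1$. The first two have no subdiagram
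$A_4\times A_2\times A_1$, and the third has no subdiagram
$A_4\times A_3$. This case does not occur.

Let us prove that (iii) implies (i). By lemma \ref{levi}, it is enough to
find, for given $J$ and $\mu$, a point $y'\in\A^\sigma$ that is good for
$\mu$ in $M_J$ and satisfies $\N_{y'}(\mu)\subset\N_y(\mu)$.

If $y$ is special, it is special for $M_J$, and proposition \ref{good}
applies. In type $BC_r$, conjugate $y$ by $\Wa^\sigma$ so that $R_y$
contains the standard $S_r$. Each factor of $M_{J,\mathrm{ad}}$ is then
in case 1) or 2) of proposition \ref{good}.

There remain the three exceptional pairs. By \ref{table}, all special
vertices are Coxeter vertices. So we may assume that $y$ is the end of an
edge $E_i$ at a Coxeter vertex $x$. Here $i$ is the middle node of the
affine diagram for $G_2$, and $i=2$ for $F_4$ and $E_6$. The conjugacies
used below are obtained by sliding a component along a chain of type $A$,
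or by a rotation of the affine diagram of $E_6$, whose linear part lies
in $W_F$.

If $J=\{1,\ldots,r\}$, then $y$ is good by proposition \ref{edge} and
lemma \ref{exc}.

If $J$ is of type $A$, then $R_y$ contains a conjugate of $W_J$. This is
clear for $G_2$. For $F_4$, the maximal such $J$ are $\{1,3,4\}$ and
$\{1,2,4\}\sim\{0,1,4\}$. For $E_6$, they are
$$\{1,3,4,5,6\},\quad\{1,2,3,5,6\}\sim\{0,1,3,5,6\},\quad
\{1,2,4,5,6\}\sim\{0,1,3,4,5\},$$
and the mirror image of the last one. So a conjugate of $y$ is special
for $M_J$, and hence good.

The other sets $J$ are connected, and the isotropic factor of
$M_{J,\mathrm{ad}}$ has an irreducible root system. We list them up to
the mirror symmetry of $E_6$, with a node $j\in J$ and a conjugate of
$J\setminus\{j\}$ that avoids the nodes $0$ and $2$.
$$\begin{array}{llll}
\Sigma_F&J&j&\mbox{conjugate of }J\setminus\{j\}\\ \hline
F_4&\{2,3\}&2\mbox{ or }3&\{3\}\mbox{ or }\{1\}\\
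F_4&\{1,2,3\}&2&\{1,3\}\\
F_4&\{2,3,4\}&3&\{1,4\}\\
E_6&\{2,3,4,5\}&4&\{1,4,6\}\\
E_6&\{1,2,3,4,5\}&3&\{1,4,5,6\}
\end{array}$$
The edge $E_j$ of $M_J$ at $x$ is good for $\mu$. In the last four lines
this is because $j$ is in neither case of lemma \ref{exc}. In the first
line we take for $j$ the short relative root. It can fail only if the
factor is the split $B_2$ and $\mu$ projects to a non-zero multiple of
$\eps_1$. In that case the long root works, by the last assertion of
lemma \ref{exc} applied to $C_2$.

By the last column, some $W_F$-conjugate $\xi$ of $\omega_i^\vee$ is
fixed by $W_{J\setminus\{j\}}$. Its projection to $M_{J,\mathrm{ad}}$ is
a multiple of the direction of $E_j$. We may assume the multiple
non-negative, since the opposition involution of $J$ fixes $j$. For small
$t>0$, the point $y'=x+t\xi$ is then good in $M_J$. It is
$\Wa^\sigma$-conjugate to an interior point of $E_i$, so
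$\N_{y'}(\mu)\subset\N_y(\mu)$. This completes the proof of the theorem.

\subsection{}

When $K$ is not in the list, we do not describe all the $b$ for which
$X_{\{\mu\}}(b)_K$ is non-empty. However, part 3) of proposition
\ref{good} gives:

\begin{theo}\label{maximal}
Suppose $G$ quasi-split and $K$ maximal. Then $X_{\{\mu\}}(b)_K$ is
non-empty for every $\{\mu\}$ and every Hodge--Newton indecomposable
$[b]\in B(G,\{\mu\})$.
\end{theo}

\subsection{The weak Bruhat order.}

We write $W_K\subset\Wa$ for the Weyl group of $\widetilde K$, and
$X_w(b)_{\Iw}$ for the affine Deligne--Lusztig set of $w\in\widetilde W$.

\begin{theo}\label{weak}
Let $G$ be any connected reductive group over $F$, and $\Iw$ an Iwahori
subgroup. There is a special parahoric subgroup $K\supset\Iw$ such that,
for every $\{\mu\}$, some $\lambda\in\Lambda(\{\mu\})$ has the following
properties.

1) The classes that meet $\widetilde Kt^\lambda\widetilde K$ are exactly
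those of $B(G,\{\mu\})$.

2) For every $[b]\in B(G,\{\mu\})$, there is a $w\in t^\lambda W_K$ with
$$X_w(b)_{\Iw}\neq\emptyset\quad\mbox{and}\quad
l(t^\lambda)=l(w)+l(w^{-1}t^\lambda).$$
\end{theo}

\emph{Proof.} We may assume that the alcove $\mathcal C$ of $\Iw$ lies in
$\A$. Its closure contains a Coxeter vertex $x$; let $\widetilde K=P_x$.
Let $\lambda$ be the element of $\Lambda(\{\mu\})$ that is dominant for
the adapted basis of $x$. Then 1) follows from proposition \ref{cox} and
Mazur's inequality.

Let $\Phi$ be the set of affine roots that vanish at $x$ and are positive
on $\mathcal C$. Replace $\lambda$ by its $W_K$-conjugate on which the
directions of the roots of $\Phi$ are $\geq0$. We use the decomposition
of Lusztig and He: every element of $G(L)$ is $\sigma$-conjugate under
$\widetilde K$ to an element of the Iwahori double coset of some $w$ that
is minimal in $W_Kw$ (6.2 of \cite{He16}; the proof needs only the Bruhat
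decomposition and Lang's theorem). By 1), there is such a
$w\in W_Kt^\lambda W_K$ with $X_w(b)_{\Iw}\neq\emptyset$. Minimality
means that the roots of $\Phi$ are positive on $w\mathcal C$. Hence
$wx=x+\lambda$, and $w\in t^\lambda W_K$.

It remains to see that every affine root $a$ that is positive on
$\mathcal C$ and negative on $w\mathcal C$ is negative on
$\mathcal C+\lambda$. Such an $a$ is not in $\Phi$, so $a(x)>0$. Also
$a(x+\lambda)\leq0$, and we are done if this inequality is strict. If
$a(x+\lambda)=0$, the affine root $z\mapsto a(z+\lambda)$ vanishes at
$x$, and its direction is negative on $\lambda$. So it lies in $-\Phi$,
and $a$ is negative on $\mathcal C+\lambda$. This gives the equality of
lengths and proves the theorem.

\end{document}
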